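\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\tA}{\tilde A}

\title[Energy measures and the minimum principle]{Energy measures on Sierpinski gasket type fractals and the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the main theorem of M.~Hino [Some properties of energy measures on Sierpinski gasket type fractals, J. Fractal Geom. \textbf{3} (2016), 245--263]. A discrete minimum principle and the Cauchy--Schwarz inequality replace both Furstenberg's theorem and the theorem on the index of Dirichlet forms. The proof gives exponential rates and needs no irreducibility assumption.
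\end{abstract}

\maketitle

\section{Introduction}
On a finitely ramified self-similar set, the energy that a harmonic function assigns to a cell is computed from a product of matrices. To describe how this energy is distributed on the Sierpinski gasket, Bell, Ho, and Strichartz~\cite{BHS} attached to each word $w$ a probability vector $b^{(w)}\in\R^3$. They showed that these vectors lie in a disk and conjectured that, for most long words, they are close to its boundary. Hino~\cite{Hi16} proved this for a class of fractals with three boundary points, as an almost sure statement for two kinds of measures.

Each case of Hino's proof rests on a substantial theorem. For Bernoulli measures it is Furstenberg's theorem on random matrix products~\cite{Fu,BL}, applied under a hypothesis of strong irreducibility. For energy measures it is the theorem that the Dirichlet form has index one~\cite{Ku89,Hi08}. The later account~\cite{Hi22} names the same two ingredients, and we know of no other proof in the literature.

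In this paper we derive both cases from one observation. Given a nonconstant harmonic function, there are at least two corner cells on which the corner value lies on one side of the mean of the three vertex values and the other two values lie weakly on the other side. This follows by looking at the minimum and the maximum over the interior vertices of the first level. It implies an $L^2$ inequality with an absolute constant, and each case of the theorem then reduces to summing a geometric series.

The observation and its use here appear to be new, but the surrounding ideas have precedents. The reduction to a ratio of singular values is due to Hino~\cite{Hi16}. Estimating random products through the norm of an average of unitary operators goes back to Furstenberg~\cite{Fu}; see also Goldsheid~\cite{Go}. Bounding such a norm by a ping-pong configuration is a standard device~\cite{Po,BB}. Our treatment of energy measures is a two-dimensional shortcut to the method of Benoist, Fraas, Pautrat, and Pellegrini~\cite{BFPP} for quantum trajectories, which combines the decay of second exterior powers with the convergence of an averaging operator on matrices. That operator is also central in~\cite{JOP}.

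Section~2 fixes the setting and reduces the problem to singular values. Section~3 contains the observation above and the proof of the theorem. Section~4 comments on the argument and its scope.

\section{Framework and preliminaries}
We work in the setting of~\cite{Hi16}, which is that of~\cite{Ki}. Let $K$ be a compact connected metrizable space, $S$ a finite set, and $\psi_i\colon K\to K$ $(i\in S)$ continuous injections. Put $\Sigma=S^\N$, and let $\pi\colon\Sigma\to K$ be a continuous surjection with $\psi_i(\pi(\omega))=\pi(i\omega)$. Write $W_n=S^n$, $W_*=\bigcup_{n\ge0}W_n$, and $[\omega]_n=\omega_1\cdots\omega_n$. For $w\in W_n$, put $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_n}$ and $K_w=\psi_w(K)$. The post-critical set
\[
\cP=\{\omega_{n+1}\omega_{n+2}\cdots\mid n\ge1,\ \pi(\omega)\in K_i\cap K_j\text{ for some }i\ne j\}
\]
is assumed to be finite. Let $V_0=\pi(\cP)$ and $V_n=\bigcup_{w\in W_n}\psi_w(V_0)$. Distinct cells of the same level meet in a finite set, and the diameters of the cells tend to zero uniformly with the level \cite[Section~1.3]{Ki}.

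Let $l(V_0)$ be the Euclidean space of real functions on $V_0$. Let $D$ be a symmetric non-positive definite operator on it, with non-negative off-diagonal entries, whose kernel consists of the constants. Given $r_i\in(0,1)$ for $i\in S$, put $r_w=r_{w_1}\cdots r_{w_n}$ and
\[
\cE^{(n)}(f,g)=\sum_{w\in W_n}r_w^{-1}\bigl(-D(f\circ\psi_w|_{V_0}),\,g\circ\psi_w|_{V_0}\bigr).
\]
We suppose that these data form a harmonic structure: for each $x\in l(V_0)$, the minimum of $\cE^{(1)}(f,f)$ over the extensions $f$ of $x$ to $V_1$ is $\cE^{(0)}(x,x)$. The forms $\cE^{(n)}$ then increase to a strongly local regular Dirichlet form $(\cE,\cF)$ with $\cF\subset C(K)$. Each $x\in l(V_0)$ has a unique extension $h\in\cF$ of least energy, called \emph{harmonic}. Its restriction to $V_n$ minimizes $\cE^{(n)}$ among the extensions of $x$, the minimum is $\cE^{(0)}(x,x)$, and every $h\circ\psi_w$ is again harmonic \cite[Chapter~3]{Ki}. We define linear operators on $l(V_0)$ by $A_wx=h\circ\psi_w|_{V_0}$. They satisfy $A_{vw}=A_wA_v$ and fix the constants.

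The energy measure $\nu_f$ of $f\in\cF$ is determined by $\int g\,d\nu_f=2\cE(f,fg)-\cE(f^2,g)$ for $g\in\cF$. It has total mass $2\cE(f,f)$ and no atoms \cite[Theorem~4.3.8]{CF}. The self-similarity of $\cE$ gives $\nu_f=\sum_{w\in W_n}r_w^{-1}\nu_{f\circ\psi_w}\circ\psi_w^{-1}$, and hence the usual formula
\begin{equation}\label{eq:cell}
\nu_f(K_w)=2r_w^{-1}\cE(f\circ\psi_w,f\circ\psi_w).
\end{equation}
Fix harmonic functions $h_1,\dots,h_N$ that, together with the constants, span all harmonic functions. Put $\nu=\sum_{k=1}^N\nu_{h_k}$.

The following conditions, numbered as in~\cite{Hi16}, are in force throughout.
\begin{enumerate}[({A}1)]
\item Every point of $V_0$ is fixed by one of the maps $\psi_j$, with distinct points corresponding to distinct maps.\footnote{In~\cite{Hi16}, (A1) also requires $K\setminus\{p\}$ to be connected for $p\in V_0$. Our proof does not use this.}
\item The operators $A_i$ $(i\in S)$ are invertible.
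\item There is $\gamma>0$ with $D^2=-\gamma D$.
\item $V_0$ has three points.
\end{enumerate}
They hold for the canonical forms on all two-dimensional level $l$ Sierpinski gaskets; for (A2) this is a theorem of Tsougkas~\cite{Ts}. We write $V_0=\{p_1,p_2,p_3\}$ and $S_0=\{1,2,3\}\subset S$, with $\psi_j(p_j)=p_j$.

The vector $b^{(w)}=(b_j^{(w)})_{j\in S_0}$ is given by
\begin{equation}\label{eq:b}
b_j^{(w)}=\frac{a_j^{(w)}}{a_1^{(w)}+a_2^{(w)}+a_3^{(w)}},\qquad
a_j^{(w)}=\sum_{k=1}^N\bigl(DA_w(h_k|_{V_0})\bigr)(p_j)^2.
\end{equation}
In~\cite{BHS,Hi16} these numbers arise as the weights that express the mean of $d\nu_h/d\nu$ over $K_w$, for harmonic $h$, through its limiting values at the three vertices of $K_w$. We use only the formula~\eqref{eq:b}.

Let $X\subset l(V_0)$ be the plane of functions with sum zero, and let $P$ be the orthogonal projection onto $X$. Condition (A3) says that $D=-\gamma P$. Put $\tA_w=PA_w|_X$. Since $A_w$ is invertible and fixes the constants, $\tA_w$ is invertible, $PA_w=\tA_wP$, and $\tA_{vw}=\tA_w\tA_v$. The vectors $x_k=P(h_k|_{V_0})$ span $X$. In this notation, the equality $\cE^{(n)}(h,h)=\cE^{(0)}(x,x)$ and the formula~\eqref{eq:cell} become
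\begin{gather}
\sum_{w\in W_n}r_w^{-1}|\tA_wx|^2=|x|^2\qquad(x\in X),\label{eq:cons}\\
\nu(K_w)=2\gamma r_w^{-1}\sum_{k=1}^N|\tA_wx_k|^2.\label{eq:nu}
\end{gather}

With $\|\cdot\|$ denoting the operator norm, let
\[
\delta_w=\frac{|\det\tA_w|}{\|\tA_w\|^2}\in(0,1]
\]
be the ratio of the two singular values of $\tA_w$. It controls the distance from $b^{(w)}$ to the circle
\[
\Gamma=\{b\in\R^3\mid b_1+b_2+b_3=1,\ b_1^2+b_2^2+b_3^2=1/2\}.
\]

\begin{lem}\label{lem:rank}
There are points $\beta^{(w)}\in\Gamma$ $(w\in W_*)$ and constants $c_v$ $(v\in W_*)$ such that
\[
|b^{(vw)}-\beta^{(w)}|\le c_v\delta_w\qquad\text{for all }v,w\in W_*.
\]
\end{lem}
\begin{proof}
For a nonzero operator $M$ on $X$, define $F(M)\in\R^3$ by
\[
F_j(M)=\frac{\sum_k(Mx_k)(p_j)^2}{\sum_k|Mx_k|^2}.
\]
The map $M\mapsto F(M\tA_v)$ is smooth away from $0$, so it has a Lipschitz constant $c_v$ on the compact set $\{\|M\|=1\}$. Its value at $M=\tA_w/\|\tA_w\|$ is $b^{(vw)}$.

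This $M$ has singular values $1$ and $\delta_w$. Replacing the second by $0$ gives an operator $R$ of rank one with $\|R\|=1$ and $\|M-R\|=\delta_w$. If the unit vector $e$ spans the range of $R$, then $F(R\tA_v)=(e(p_j)^2)_{j\in S_0}$ for every $v$. We take this point as $\beta^{(w)}$. It lies on $\Gamma$ because $2(s^4+t^4+u^4)=(s^2+t^2+u^2)^2$ whenever $s+t+u=0$.
\end{proof}

\section{Main results}
The three lines $\ell_j=\{y\in X\mid y(p_j)=0\}$ meet at angles of $\pi/3$. They cut $X$ into three double cones
\[
C_j=\{y\in X\mid y(p_k)y(p_l)\ge0\},\qquad\{j,k,l\}=S_0.
\]
A vector outside these lines has exactly two coordinates of the same sign, so it belongs to exactly one of the cones.

\begin{lem}\label{lem:two}
For each $x\in X\setminus\{0\}$, at least two indices $j\in S_0$ satisfy $\tA_jx\in C_j$.
\end{lem}
\begin{proof}
We first recall why $p_j\notin K_i$ for $i\ne j$. If $p_j=\pi(i\omega)$, then $\pi(j^ni\omega)=p_j\in K_i\cap K_j$ for all $n$, and $\cP$ would be infinite. As $\psi_j$ is injective, it follows that for $i\in S$ and $p\in V_0$,
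\begin{equation}\label{eq:corner}
\psi_i(p)\in V_0\quad\text{only if}\quad i\in S_0\text{ and }p=p_i.
\end{equation}
In particular, $V_1\setminus V_0$ is not empty.

Let $h$ be the harmonic extension of $x$, and let $q$ minimize $h$ over $V_1\setminus V_0$. Since $h|_{V_1}$ minimizes $\cE^{(1)}$,
\[
0=\cE^{(1)}(h,\bone_{\{q\}})=\gamma\sum_{(i,p)\in S\times V_0:\ \psi_i(p)=q}r_i^{-1}(\tA_ix)(p).
\]
Choose a pair $(i,p)$ in this sum for which $y=\tA_ix$ satisfies $y(p)\ge0$. Being a nonzero element of $X$, the function $y$ is negative somewhere. It differs from $h\circ\psi_i|_{V_0}$ by a constant, so $y(p')<0$ implies $h(\psi_i(p'))<h(q)$, and therefore $\psi_i(p')\in V_0$. By~\eqref{eq:corner}, $i\in S_0$ and $p'=p_i$. Thus $\tA_ix$ is negative at $p_i$ and non-negative at the other two points, and so $\tA_ix\in C_i$.

The same argument for $-x$ gives $j\in S_0$ with $\tA_jx\in C_j$ and $(\tA_jx)(p_j)>0$. The signs show that $j\ne i$.
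\end{proof}

The maps $g_w=|\det\tA_w|^{-1/2}\tA_w$ preserve area on $X$, and they satisfy $g_{vw}=g_wg_v$ and $\|g_w\|^{-2}=\delta_w$. Let $L^2(X)$ be the real $L^2$ space of the area measure, and let $B$ be the closed unit disk of $X$.

\begin{lem}\label{lem:eight}
For every $f\in L^2(X)$,
\[
\|f\circ g_1+f\circ g_2+f\circ g_3\|_{L^2}^2\le8\|f\|_{L^2}^2.
\]
\end{lem}
\begin{proof}
Put $t_j=1+\bone_{C_j}$. Then $t_1+t_2+t_3=4$ almost everywhere, while Lemma~\ref{lem:two} gives $\sum_jt_j(g_jx)^{-1}\le\frac12+\frac12+1=2$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_{j=1}^3f(g_jx)\Bigr)^2\le2\sum_{j=1}^3(t_jf^2)(g_jx).
\]
The integral of the right-hand side is $2\int(t_1+t_2+t_3)f^2=8\int f^2$.
\end{proof}

We can now prove the main theorem of~\cite{Hi16}. There, Case~(I) carries the further assumptions that $\alpha$ has full support and that $\{\tA_i\}_{i\in S}$ is strongly irreducible.

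\begin{thm}\label{th:main}
Under {\rm(A1)--(A4)}, let $\kappa$ be a Borel measure on $\Sigma$ of one of the following two kinds.
\begin{enumerate}[\rm(I)]
\item $\kappa=\alpha^{\otimes\N}$, where $\alpha=(\alpha_i)_{i\in S}$ is a probability vector with $\alpha_*:=\min_{j\in S_0}\alpha_j>0$.
\item $\kappa\circ\pi^{-1}\ll\nu$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\sum_{j\in S_0}\bigl(b_j^{([\omega]_n)}\bigr)^2=\frac12\qquad\text{for $\kappa$-a.e.\ }\omega.
\end{equation}
Moreover, for finite $\kappa$, the distribution of $b^{([\omega]_n)}$ under $\kappa$ converges weakly to a measure carried by $\Gamma$.
\end{thm}

\begin{proof}[Proof of \eqref{eq:main}]
By Lemma~\ref{lem:rank} with $v$ the empty word, it is enough to show that $\sum_n\delta_{[\omega]_n}<\infty$ for $\kappa$-a.e.\ $\omega$.

\emph{Case} (I). Define $Tf=\sum_{i\in S}\alpha_i\,f\circ g_i$ on $L^2(X)$. Split off $\alpha_*\sum_{j\in S_0}f\circ g_j$. What remains is a non-negative combination of isometries with total weight $1-3\alpha_*$, so Lemma~\ref{lem:eight} gives
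\[
\|T\|\le\rho_1:=1-(3-\sqrt8)\alpha_*<1.
\]
The set $B\cap g_w^{-1}B$ contains the disk $\|g_w\|^{-1}B$, whose area is $\delta_w$ times that of $B$. Writing $\alpha_w=\alpha_{w_1}\cdots\alpha_{w_n}$, we obtain
\begin{equation}\label{eq:I}
\int_\Sigma\delta_{[\omega]_n}\,d\kappa
=\sum_{w\in W_n}\alpha_w\delta_w
\le\frac{(T^n\bone_B,\bone_B)_{L^2}}{\|\bone_B\|_{L^2}^2}\le\rho_1^n.
\end{equation}
Summing over $n$ proves the claim.

\emph{Case} (II). Let $s_i,s_i'$ be the singular values of $\tA_i$. Summing~\eqref{eq:cons} with $n=1$ over an orthonormal basis of $X$, we find
\[
\rho_2:=\sum_{i\in S}\frac{|\det\tA_i|}{r_i}=\sum_{i\in S}\frac{s_is_i'}{r_i}\le\sum_{i\in S}\frac{s_i^2+(s_i')^2}{2r_i}=1.
\]
Equality would make every $g_i$ orthogonal, and Lemma~\ref{lem:eight} with $f=\bone_B$ would then read $9\le8$. Hence $\rho_2<1$. As the determinant is multiplicative,
\begin{equation}\label{eq:II}
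\sum_{w\in W_n}r_w^{-1}\|\tA_w\|^2\delta_w=\rho_2^n.
\end{equation}
By~\eqref{eq:nu}, $\nu(K_w)\le\nu(K)r_w^{-1}\|\tA_w\|^2$. The function $G=\sum_{w\in W_*}\delta_w\bone_{K_w}$ is therefore $\nu$-integrable, and $\sum_n\delta_{[\omega]_n}\le G(\pi(\omega))<\infty$ for $\kappa$-a.e.\ $\omega$.
\end{proof}

In~\cite{Hi16}, the last assertion of the theorem is deduced directly from~\eqref{eq:main}. That deduction shows that the radial distributions converge and that every weak limit point is carried by $\Gamma$, so the proof above already covers everything obtained in that way. The existence of the limit also involves the angular variable and needs a further argument. It comes from the same lemmas.

\begin{proof}[Proof of the weak convergence]
Let $\varphi$ be a Lipschitz function on the compact simplex of probability vectors in $\R^3$, and put $\varphi_w=\varphi(b^{(w)})$. It suffices to show that $I_n=\int\varphi_{[\omega]_n}\,d\kappa$ converges. By Lemma~\ref{lem:rank}, for each fixed $v$,
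\begin{equation}\label{eq:forget}
\varphi_{vw}-\varphi_w=O(\delta_w)\qquad(w\in W_*).
\end{equation}
In Case (I), this and~\eqref{eq:I} settle the matter, since
\[
I_{n+1}-I_n=\sum_{i\in S}\sum_{w\in W_n}\alpha_i\alpha_w(\varphi_{iw}-\varphi_w)=O(\rho_1^n).
\]

In Case (II), consider the quadratic forms $Q_n(x)=\sum_{w\in W_n}r_w^{-1}|\tA_wx|^2\varphi_w$ on $X$. They are uniformly bounded by~\eqref{eq:cons}. From~\eqref{eq:II} and~\eqref{eq:forget}, for each fixed $v$,
\begin{equation}\label{eq:Qv}
\sum_{w\in W_n}r_w^{-1}|\tA_wx|^2\varphi_{vw}=Q_n(x)+O(\rho_2^n|x|^2).
\end{equation}
Taking $v=i$, replacing $x$ by $\tA_ix$, and summing with weights $r_i^{-1}$, we get
\begin{equation}\label{eq:Q}
Q_{n+1}(x)=\sum_{i\in S}r_i^{-1}Q_n(\tA_ix)+O(\rho_2^n|x|^2).
\end{equation}
By~\eqref{eq:cons} and~\eqref{eq:Q}, the maximum of $Q_n$ on the unit circle is non-increasing and its minimum is non-decreasing, up to summable errors. They therefore have limits $\lambda_+$ and $\lambda_-$. Let $Q$ be a limit point of $\{Q_n\}$. By~\eqref{eq:Q}, so is $Q'=\sum_ir_i^{-1}Q\circ\tA_i$. Both forms have extreme values $\lambda_\pm$ on the unit circle.

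Suppose that $\lambda_+\ne\lambda_-$. The two eigenlines of $Q$ are perpendicular, so one of them, $\ell$, is different from $\ell_1,\ell_2,\ell_3$. Let $\lambda\in\{\lambda_+,\lambda_-\}$ be its eigenvalue, and take a unit vector $x$ with $Q'(x)=\lambda$. By~\eqref{eq:cons},
\[
\sum_{i\in S}r_i^{-1}\bigl(Q(\tA_ix)-\lambda|\tA_ix|^2\bigr)=0.
\]
The form $Q-\lambda|\cdot|^2$ is semidefinite and vanishes only on $\ell$, so every $\tA_ix$ lies in $\ell\setminus\{0\}$. This set meets only one of the cones $C_j$, which contradicts Lemma~\ref{lem:two}. Hence $Q_n\to\lambda|\cdot|^2$ with $\lambda=\lambda_+=\lambda_-$.

Finally, put $\Phi_n=\sum_{w\in W_n}\varphi_w\bone_{K_w}$. Cells of the same level overlap in $\nu$-null sets, so $|\Phi_n|\le\sup|\varphi|$ $\nu$-a.e.\ and $I_n=\int\Phi_n\,d(\kappa\circ\pi^{-1})$. For $v\in W_m$, we use~\eqref{eq:nu}, and~\eqref{eq:Qv} with $x=\tA_vx_k$, to obtain
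\[
\int_{K_v}\Phi_{m+n}\,d\nu=2\gamma r_v^{-1}\sum_{k=1}^NQ_n(\tA_vx_k)+O(\rho_2^n)\xrightarrow{n\to\infty}\lambda\nu(K_v).
\]
Since the cells shrink uniformly, their indicators span a dense subspace of $L^1(\nu)$. Thus $\int\Phi_nu\,d\nu\to\lambda\int u\,d\nu$ for all $u\in L^1(\nu)$. The choice $u=d(\kappa\circ\pi^{-1})/d\nu$ gives $I_n\to\lambda\kappa(\Sigma)$.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item The only quoted results used in the proof are the basic properties of cells, harmonic functions, and energy measures recalled at the start of Section~2. Besides Furstenberg's theorem and the index theorem, the argument dispenses with three other ingredients of~\cite{Hi16}: martingale convergence, the spectral description of the matrices $A_j$, and the verification of strong irreducibility in examples.

\item Lemma~\ref{lem:rank}, \eqref{eq:I}, and~\eqref{eq:II} show that the mean of $\bigl|\sum_j(b_j^{(w)})^2-1/2\bigr|$ over $W_n$ is $O(\rho_1^n)$ for the weights $\alpha_w$ and $O(\rho_2^n)$ for the weights $\nu(K_w)$. On the standard Sierpinski gasket, $r_i=3/5$ and $\det\tA_i=3/25$. Hence $\rho_2=3/5$, and $\rho_1=2\sqrt2/3$ for uniform $\alpha$.

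\item The constant $\sqrt8$ is the norm of the adjacency operator of the $3$-regular tree, and the proof of Lemma~\ref{lem:eight} is modeled on the classical weighted Cauchy--Schwarz bound for that norm. If $g_jx$ is called a child of $x$ when $g_jx\in C_j$, then almost every vector has exactly one parent and, by Lemma~\ref{lem:two}, at least two children.

\item Bell, Ho, and Strichartz~\cite{BHS} also conjectured that, on the standard gasket with uniform weights, the angular distribution of $b^{(w)}$ has an absolutely continuous limit. Theorem~\ref{th:main} gives the existence of the limit as a measure on $\Gamma$, but our method says nothing about its absolute continuity. Closely related limit distributions for a single harmonic function were studied in~\cite{OSY}.
\end{enumerate}

\end{document}
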